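\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\avg}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Stability of circles under the free elastic flow]{A short proof of the stability of circles under the planar free elastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Wheeler proved that the length-normalised free elastic flow takes a closed plane curve with turning number $\omega>0$ and small oscillation of curvature to the unit $\omega$-circle centred at the origin, at an explicit exponential rate.
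We give a short proof of their theorem, with the same hypothesis and the same rates.
It rests on two identities: a completed square in the evolution of the energy, and a formula for the velocity of the Steiner point.
One differential inequality then controls the shape, the size and the position of the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a smooth closed immersed curve in the plane, which we identify with $\mathbb C$.
Write $s$ for arclength, $\tau=\Gamma_s$ for the unit tangent, $\nu=i\tau$ for the unit normal and $k$ for the curvature, so that $\tau_s=k\nu$ and $\nu_s=-k\tau$.
The free elastic flow is the steepest descent in $L^2(\mathrm ds)$ of Euler's elastic energy $\mathcal E(\Gamma)=\int_\Gamma k^2\ds$:
\begin{equation}\label{eq:flow}
\partial_{\hat t}\Gamma=-G\nu,\qquad G:=2k_{ss}+k^3 .
\end{equation}
By a theorem of Dziuk, Kuwert and Sch\"atzle \cite[Theorem 3.2]{DKS02}, every smooth closed immersed curve is the initial value of a unique smooth solution of \eqref{eq:flow}, defined for all $\hat t\in[0,\infty)$.
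The only facts about the flow that we use without proof are this theorem and the standard variation formulae on $\Gamma$,
\begin{equation}\label{eq:variation}
\partial_{\hat t}(\mathrm ds)=kG\ds,\qquad
\partial_{\hat t}k=-G_{ss}-k^2G,\qquad
\frac{\mathrm d}{\mathrm d\hat t}\,\mathcal E(\Gamma)=-\int_\Gamma G^2\ds .
\end{equation}

A circle covered $\omega$ times (an $\omega$-circle) expands forever under \eqref{eq:flow}, so its stability is studied after fixing the length.
For a solution with turning number $\omega\ge1$, put
\[
L:=2\omega\pi,\qquad
\sigma:=\frac1L\int_\Gamma\mathrm ds,\qquad
\gamma:=\frac{\Gamma}{\sigma},\qquad
t:=\int_0^{\hat t}\sigma^{-4}.
\]
The new time $t$ ranges over an interval $[0,T)$ with $T\le\infty$, and a prime denotes $\mathrm d/\mathrm dt$.
We parametrise each curve $\gamma(\cdot,t)$ by arclength on $\S^1=\R/L\Z$ and write $\avg u:=L^{-1}\int u\ds$ for averages over it.
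From now on, geometric quantities belong to $\gamma$ unless $\Gamma$ is indicated.
The first formula in \eqref{eq:variation} gives
\begin{equation}\label{eq:sigma}
\sigma'=-\lambda\sigma,\qquad \lambda:=-\avg{kG}=\avg{2k_s^2-k^4},
\end{equation}
and so, up to a tangential motion, $\gamma$ solves the rescaled free elastic flow
\begin{equation}\label{eq:rescaled}
\partial_t\gamma=-\big(2k_{ss}+k^3-\lambda\,(\gamma\cdot\nu)\big)\nu .
\end{equation}
Conversely, $\Gamma$ is recovered from $\gamma$ by solving \eqref{eq:sigma} with $\sigma(0)=1$.
The unit $\omega$-circle $\gamma_\omega(s):=e^{is}$ is a stationary solution of \eqref{eq:rescaled}.

Miura and Wheeler \cite{MW25} showed that $\gamma_\omega$ attracts every solution for which $\int k_s^2\ds$ is initially small.
Andrews and Wheeler \cite{AW25} weakened the hypothesis to smallness of the oscillation of curvature, and found the rate of convergence in an invariant $W^{2,2}$ distance.
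For curves of length $L$ and turning number $\omega$ these two quantities are
\[
\Kosc(\gamma):=L\int(k-1)^2\ds,\qquad
\mathbf d_2(\gamma_1,\gamma_2):=\inf_{a\in\S^1}\|\gamma_1-\gamma_2(\cdot+a)\|_{W^{2,2}(\S^1)} .
\]
The rates are expressed through the numbers
\begin{equation}\label{eq:delta}
\mu_n:=\frac52-\frac{2n^2}{\omega^2},\qquad
\delta_\omega:=\min_{n\in\Z\setminus\{0,\pm\omega\}}\mu_n^2,\qquad
r_\omega:=\min\Big\{\frac14,\delta_\omega\Big\}.
\end{equation}
Since $\sqrt5$ is irrational, no $\mu_n$ vanishes, and $\delta_\omega>0$.
Our purpose is to give a short proof of the main theorem of \cite{AW25}.

\begin{theorem}[Andrews--Wheeler]\label{thm:main}
For every integer $\omega\ge1$ there are constants $\varepsilon_\omega,C_\omega>0$ such that the following holds.
Suppose that the smooth closed immersed plane curve $\gamma_0$ has turning number $\omega$ and length $2\omega\pi$, and that
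\begin{equation}\label{eq:small}
\Kosc(\gamma_0)\le\varepsilon_\omega .
\end{equation}
Then the solution of \eqref{eq:rescaled} starting at $\gamma_0$ is defined for all $t\ge0$ and, up to reparametrisation, converges smoothly to $\gamma_\omega$.
For all $t\ge0$,
\begin{equation}\label{eq:rates}
\Kosc(\gamma(\cdot,t))\le C_\omega\,e^{-(\frac74+\delta_\omega)t},
\qquad
\mathbf d_2(\gamma(\cdot,t),\gamma_\omega)\le C(\gamma_0,\omega)\,e^{-\frac12(\frac74+r_\omega)t}.
\end{equation}
Here $r_\omega=\frac14$ for $\omega\le4$, and $r_\omega\le\delta_\omega=O(\omega^{-2})$.
\end{theorem}

In \cite{AW25} the exponent $\frac74+\delta_\omega$ is defined as the minimum of $4x^4-10x^2+8$ over $x=n/\omega$ with $n\ne0,\pm\omega$.
This polynomial equals $\frac74+(\frac52-2x^2)^2$, so the exponents in \eqref{eq:rates} are exactly theirs.

The number $\frac14$ in $r_\omega$ comes from translations, and it disappears if the origin is well chosen.
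This is the second theorem of \cite{AW25}.
Our argument gives it too, for all times and with constants that do not depend on the initial curve.

\begin{theorem}\label{thm:origin}
Under the hypotheses of Theorem~\ref{thm:main}, the barycentre of the unrescaled flow $\Gamma$ has a limit $p_\infty$.
There are constants $C_\omega,C'_\omega$, depending only on $\omega$, such that $\gamma^\sharp:=(\Gamma-p_\infty)/\sigma$ satisfies
\[
\mathbf d_2(\gamma^\sharp(\cdot,t),\gamma_\omega)
\le C_\omega\,e^{-\frac12(\frac74+\delta_\omega)t}
\le C'_\omega\,(1+\hat t\,)^{-\frac18(\frac74+\delta_\omega)}
\qquad(t\ge0).
\]
\end{theorem}

The proof in \cite{AW25} has four stages.
First, the derivative of $\Kosc$ is expanded into a quadratic form and twelve remainder terms, which are controlled with the help of Gagliardo--Nirenberg inequalities.
Second, a further integral estimate shows that $\int k_s^2\ds$ decays.
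Third, the stability theorem of \cite{MW25} is applied to get smooth convergence.
Fourth, the curve being by then locally convex, its position is found by linearising the equation for the support function, using bounds on six derivatives of the curvature.
Miura and Wheeler \cite{MW26} have since extended the method to the normal speeds $-(k_{ss}+ck^3)$.
They bound the derivatives of curvature directly by interpolation, and their stability theorem \cite[Theorem 1.3]{MW26} is stated modulo time-dependent translations.
For $\omega=1$, Novaga \cite[Proposition 3.1]{N26} has found an explicit threshold below which $\Kosc$ is non-increasing.

We replace the first stage by completing a square (Lemma~\ref{lem:square}).
This displays the exponent $\frac74$ together with a dissipation term, and the errors are handled by one elementary bound for $\sup|k-1|$.
We replace the fourth stage by an exact formula for the velocity of the Steiner point (Lemma~\ref{lem:steiner}), which holds without convexity.
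That velocity is bounded by the same dissipation term, so the position of the curve is controlled without any higher regularity.
The second and third stages are then not needed.
The standard bounds for the derivatives of curvature (Proposition~\ref{prop:derivatives}) play no part in \eqref{eq:rates} or in Theorem~\ref{thm:origin}, and we include them only to show that the convergence is smooth.

Several ingredients come from earlier work.
We follow \cite{AW25} in differentiating $\Kosc$, in using Fourier series, and in using the closedness of the curve to discard the modes $n=\pm\omega$; for the last idea see also \cite{AMWW20,McW26}.
On a locally convex curve the Steiner point is the first harmonic of the support function, which is the quantity tracked in \cite{AW25}.
It has also been used to locate the limits of other expanding flows, for instance in \cite{GK16}.

\section{Monotonicity and decay of \texorpdfstring{$\Kosc$}{Kosc}}

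Throughout, $\|u\|:=\avg{|u|^2}^{1/2}$, and $C$ denotes a positive constant that depends only on $\omega$ and may change from line to line.
We set
\[
f:=k-1,\qquad
E:=\|f\|^2=L^{-2}\Kosc(\gamma),\qquad
D:=\big\|2f_{ss}+\tfrac52f\big\|^2 .
\]
In terms of the Fourier coefficients $f_n:=\avg{fe^{-ins/\omega}}$,
\begin{equation}\label{eq:parseval}
f_0=\avg f=0,\qquad E=\sum_{n\in\Z}|f_n|^2,\qquad D=\sum_{n\in\Z}\mu_n^2|f_n|^2 .
\end{equation}
It is convenient to remove from $k^4$ its linear part at $k=1$, and to write
\begin{equation}\label{eq:q}
q:=k^4-4k+3=6f^2+4f^3+f^4,\qquad\text{so that}\qquad \lambda+1=\avg{2k_s^2-q}.
\end{equation}

\begin{lemma}\label{lem:square}
Along the rescaled flow,
\begin{equation}\label{eq:square}
E'+\tfrac74E=-\big\|2f_{ss}+\tfrac52f+3f^2+f^3\big\|^2-\avg{f^3}-(\lambda+1)E .
\end{equation}
\end{lemma}
\begin{proof}
We have $1+E=\avg{k^2}=\sigma\mathcal E(\Gamma)/L$. Hence, by \eqref{eq:variation} and \eqref{eq:sigma},
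\[
E'=-\avg{G^2}-\lambda(1+E)=\avg{kG-G^2}-\lambda E .
\]
Now complete the square:
\[
kG-G^2=-\big(G-1-\tfrac12f\big)^2+\big(1+\tfrac12f\big)^2-G .
\]
Here $G-1-\frac12f=2f_{ss}+\frac52f+3f^2+f^3$, while $\avg{(1+\frac12f)^2}=1+\frac14E$ and $\avg G=1+3E+\avg{f^3}$.
Taking averages gives \eqref{eq:square}.
\end{proof}

\begin{proposition}\label{prop:inequality}
There is a constant $C_0=C_0(\omega)\ge1$ such that, at any time when $E\le1$,
\begin{equation}\label{eq:inequality}
E'+\tfrac74E\le-\big(1-C_0E^{1/2}\big)D .
\end{equation}
At such a time we also have
\begin{equation}\label{eq:byD}
|\lambda+1|\le\avg{2k_s^2+|q|}\le CD .
\end{equation}
\end{proposition}
\begin{proof}
The numbers $|\mu_n|$ are nonzero and grow like $n^2$, so \eqref{eq:parseval} gives $E+\|f_s\|^2\le CD$.
Since $f$ vanishes somewhere,
\[
\|f\|_\infty^2\le\int|(f^2)_s|\ds\le2L\|f\|\|f_s\|\le C(ED)^{1/2}.
\]
The right side is at most $CD$ because $E\le CD$, and at most $CD^{1/2}$ because $E\le1$. Therefore
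\begin{equation}\label{eq:powers}
\|f^2\|+\|f^3\|\le\big(\|f\|_\infty+\|f\|_\infty^2\big)\|f\|\le C(ED)^{1/2}.
\end{equation}
As $|q|\le8f^2+3f^4$, this proves \eqref{eq:byD}.
By Cauchy--Schwarz, the right side of \eqref{eq:square} is at most
\[
-D+2D^{1/2}\|3f^2+f^3\|+\|f\|\|f^2\|+|\lambda+1|E .
\]
Each of the last three terms is at most $CE^{1/2}D$, by \eqref{eq:powers}, \eqref{eq:byD} and $\|f\|\le CD^{1/2}$.
\end{proof}

The next lemma concerns a single curve; its proof follows that of \cite[Corollary 6]{AW25}.
Because $\tau=\gamma_s$, $k\tau=-\nu_s$ and $\nu=i\tau$, every closed curve satisfies
\begin{equation}\label{eq:closed}
\avg\tau=\avg{k\tau}=\avg\nu=\avg{k\nu}=0 .
\end{equation}
Since $\omega\neq0$, the tangent takes every direction, and so we may choose the origin of arclength to have $\tau(0)=i$.

\begin{lemma}\label{lem:closed}
With this choice, $w:=\gamma-\avg\gamma-\gamma_\omega$ satisfies $\|w\|_{W^{2,2}}\le CE^{1/2}$. Moreover,
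\[
|\avg{f\gamma}|\le CE\qquad\text{and}\qquad D\ge\delta_\omega\big(E-2L^2E^2\big).
\]
\end{lemma}
\begin{proof}
From $(e^{-is}\tau)_s=ife^{-is}\tau$ we get
\[
|w_s|=|e^{-is}\tau-i|\le\int|f|\ds\le LE^{1/2}.
\]
Together with $\avg w=0$ and $w_{ss}=i(f\tau+w_s)$, this gives the first claim.
By \eqref{eq:closed} we have $0=\avg{f\tau}=\avg{fw_s}+i\avg{fe^{is}}$, and so
\[
|f_{\pm\omega}|=|\avg{fe^{is}}|=|\avg{fw_s}|\le LE .
\]
The second claim now follows from $\avg{f\gamma}=\avg{fw}+\avg{fe^{is}}$, and the third from \eqref{eq:parseval} and \eqref{eq:delta}.
\end{proof}

We fix $\varepsilon_\omega:=L^2/(4C_0)^2$, so that \eqref{eq:small} reads $C_0E(0)^{1/2}\le\frac14$.

\begin{corollary}\label{cor:decay}
Assume \eqref{eq:small}. Then $E$ is non-increasing, and for all $t\in[0,T)$,
\begin{equation}\label{eq:decay}
E(t)\le CE(0)\,e^{-(\frac74+\delta_\omega)t}
\end{equation}
and
\begin{equation}\label{eq:dissipation}
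\int_t^Te^{u}D(u)\,\mathrm du\le2e^tE(t).
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:inequality}, $E$ does not increase as long as $C_0E^{1/2}\le\frac12$.
This condition therefore persists, and
\[
E'+\tfrac74E+\tfrac12D\le0\qquad\text{on }[0,T).
\]
In particular $(e^tE)'\le-\frac12e^tD$, which integrates to \eqref{eq:dissipation}.
We also get $E(t)\le E(0)e^{-7t/4}$, so that $\int_0^TE^{1/2}\,\mathrm dt\le C$.
Inserting the lower bound for $D$ from Lemma~\ref{lem:closed} into \eqref{eq:inequality} gives
\[
E'\le-\big(\tfrac74+\delta_\omega-CE^{1/2}\big)E,
\]
and \eqref{eq:decay} follows by Gr\"onwall's inequality.
\end{proof}

\section{Control of the barycentre and of the derivatives of curvature}

The Steiner point of $\Gamma$ is its centre of mass with respect to the signed measure $k\ds$, whose total mass is $L$:
\[
p:=\frac1L\int_\Gamma k\,\Gamma\ds=\sigma\avg{k\gamma}.
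\]
Its velocity contains no term that is linear in $f$.

\begin{lemma}\label{lem:steiner}
Along the flow,
\begin{equation}\label{eq:steiner}
p'=\sigma\,\big\langle\big(4k_s^2-\tfrac23q\big)\nu\big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:variation} we have $\partial_{\hat t}(k\ds)=-G_{ss}\ds$ on $\Gamma$. Since $\Gamma_{ss}=k\nu$,
\[
\frac{\mathrm d}{\mathrm d\hat t}\int_\Gamma k\,\Gamma\ds
=-\int_\Gamma\big(G_{ss}\Gamma+kG\nu\big)\ds=-2\int_\Gamma kG\nu\ds .
\]
After rescaling, this says that $p'=-2\sigma\avg{kG\nu}$. The Frenet equations give
\[
kG\nu=\big(2kk_s\nu+\tfrac23k^3\tau\big)_s+\big(\tfrac13k^4-2k_s^2\big)\nu ,
\]
and $\avg{k^4\nu}=\avg{q\nu}$ by \eqref{eq:closed}.
\end{proof}

\begin{proposition}\label{prop:barycentre}
Assume \eqref{eq:small}. Then $T=\infty$, and there is a point $p_\infty$ such that for all $t\ge0$,
\begin{equation}\label{eq:barycentre}
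C^{-1}e^t\le\sigma\le Ce^t,\qquad
\Big|\avg\gamma-\frac{p_\infty}{\sigma}\Big|\le CE .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:sigma} and \eqref{eq:byD} we have $|(\log\sigma-t)'|=|\lambda+1|\le CD$, and $\int_0^TD\,\mathrm dt\le2$ by \eqref{eq:dissipation}.
As $\sigma(0)=1$, the bounds for $\sigma$ hold on $[0,T)$.
The integral $\int_0^T\sigma^4\,\mathrm dt$ is the lifetime of $\Gamma$, which is infinite, so $T=\infty$.

Next, \eqref{eq:steiner} and \eqref{eq:byD} give $|p'|\le Ce^tD$.
By \eqref{eq:dissipation}, $p$ has a limit $p_\infty$, and $|p-p_\infty|\le Ce^tE$.
Finally,
\[
\avg\gamma-\frac{p_\infty}\sigma=\frac{p-p_\infty}{\sigma}-\avg{f\gamma},
\]
and $|\avg{f\gamma}|\le CE$ by Lemma~\ref{lem:closed}.
\end{proof}

We now have all that is needed for the rates.
To see that the convergence is smooth we use the interpolation argument of \cite{DKS02}, applied to the rescaled flow as in \cite[Section 3]{MW26}.

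\begin{proposition}\label{prop:derivatives}
Assume \eqref{eq:small}. Then $I_m:=\|\partial_s^mk\|^2$ is bounded on $[0,\infty)$ for each $m\ge0$.
\end{proposition}
\begin{proof}
Let $P^a_b$ denote any linear combination, with coefficients depending only on $m$, of products of $b$ factors $\partial_s^jk$ whose orders $j$ are at most $m+2$ and add up to $a$.
On $\Gamma$, \eqref{eq:variation} gives $\partial_{\hat t}\partial_s=\partial_s\partial_{\hat t}-kG\partial_s$ and then, by induction,
$\partial_{\hat t}\partial_s^mk=-2\partial_s^{m+4}k+P_3^{m+2}+P_5^m$.
Since $I_m=\sigma^{2m+1}L^{-1}\int_\Gamma(\partial_s^mk)^2\ds$, it follows that
\[
I_m'=-4I_{m+2}+\avg{P_4^{2m+2}+P_6^{2m}}-(2m+1)\lambda I_m .
\]
Define $X\ge1$ by $X^{2m+4}=1+I_{m+2}$.
We have $\|k\|^2\le2$, so H\"older's inequality for the Fourier coefficients of $k$, followed by $\|u\|_\infty^2\le\|u\|^2+2L\|u\|\|u_s\|$, gives
\[
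\|\partial_s^jk\|\le CX^j\quad(j\le m+2),\qquad
\|\partial_s^jk\|_\infty\le CX^{j+\frac12}\quad(j\le m+1).
\]
In each product, estimate the two factors of highest order in $L^2$ and the others in $L^\infty$.
This yields $\avg{P_4^{2m+2}+P_6^{2m}}\le C_mX^{2m+3}$, where $C_m$ denotes constants depending only on $m$ and $\omega$.
Also $I_m\le CX^{2m}$ and $-\lambda\le\|k\|_\infty^4\le CX^2$. Hence
\[
I_m'+I_m\le4-4X^{2m+4}+C_mX^{2m+3}.
\]
The right side is bounded above independently of $X$, and so $I_m\le I_m(0)+C_m$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:barycentre} shows that $T=\infty$, and \eqref{eq:decay} is the stated bound for $\Kosc=L^2E$.
Parametrise each curve as in Lemma~\ref{lem:closed}.
That lemma, \eqref{eq:barycentre} and \eqref{eq:decay} give
\begin{equation}\label{eq:final}
\Big\|\gamma-\frac{p_\infty}\sigma-\gamma_\omega\Big\|_{W^{2,2}}
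\le CE^{1/2}\le Ce^{-\frac12(\frac74+\delta_\omega)t}.
\end{equation}
Therefore
\[
\mathbf d_2(\gamma,\gamma_\omega)\le\|\gamma-\gamma_\omega\|_{W^{2,2}}
\le Ce^{-\frac12(\frac74+\delta_\omega)t}+C|p_\infty|e^{-t}.
\]
As $1=\frac12(\frac74+\frac14)$, this proves \eqref{eq:rates}.
By Proposition~\ref{prop:derivatives} and the Frenet equations, $\gamma-\gamma_\omega$ is bounded in every $W^{m,2}$.
It tends to zero in $L^2$, hence by interpolation in every $W^{m,2}$, and so the convergence is smooth.

Finally we check the claims about $r_\omega$.
We have $\mu_n^2\le\frac14$ exactly when $1\le n^2/\omega^2\le\frac32$.
For $\omega\le4$ this forces $n=\pm\omega$, because $(\frac54)^2>\frac32$, and so $r_\omega=\frac14$.
For any $\omega$, the integer $n=\lceil\sqrt5\,\omega/2\rceil$ is larger than $\omega$ and satisfies
\[
|\mu_n|=2\Big(\frac n\omega-\frac{\sqrt5}2\Big)\Big(\frac n\omega+\frac{\sqrt5}2\Big)\le\frac{2(\sqrt5+1)}\omega<\frac7\omega .
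\]
Thus $r_\omega\le\delta_\omega<49\,\omega^{-2}$.
\end{proof}

\subsection{Moving the origin}

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
The barycentre of $\Gamma$ is $\sigma\avg\gamma$.
By \eqref{eq:barycentre} its distance from $p_\infty$ is at most $Ce^tE$, which tends to zero by \eqref{eq:decay}.
Since $\gamma^\sharp=\gamma-p_\infty/\sigma$, the first inequality of the theorem follows from \eqref{eq:final}.
The second holds because $1+\hat t=1+\int_0^t\sigma(u)^4\,\mathrm du\le Ce^{4t}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMWW20}
B.~Andrews, J.~McCoy, G.~Wheeler and V.-M.~Wheeler,
\emph{Closed ideal planar curves},
Geom. Topol. \textbf{24} (2020), 1019--1049.

\bibitem{AW25}
B.~Andrews and G.~Wheeler,
\emph{On the planar free elastic flow with small oscillation of curvature},
arXiv:2509.11129.

\bibitem{DKS02}
G.~Dziuk, E.~Kuwert and R.~Sch\"atzle,
\emph{Evolution of elastic curves in $\R^n$: existence and computation},
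SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem{GK16}
B.~Guilfoyle and W.~Klingenberg,
\emph{A converging Lagrangian flow in the space of oriented lines},
Kyushu J. Math. \textbf{70} (2016), 343--351.

\bibitem{McW26}
J.~McCoy and G.~Wheeler,
\emph{On the generalised ideal flow of closed planar curves},
arXiv:2605.09379.

\bibitem{MW25}
T.~Miura and G.~Wheeler,
\emph{The free elastic flow for closed planar curves},
arXiv:2404.12619.

\bibitem{MW26}
T.~Miura and G.~Wheeler,
\emph{Scale-critical curve diffusion flows},
arXiv:2604.01716.

\bibitem{N26}
M.~Novaga,
\emph{Non-migration for planar elastic flows},
arXiv:2611.07242.

\end{thebibliography}

\end{document}
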